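# Larger than Life bugs exist at every large range and converge to RealLife bugs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivato's continuum limit theorem says that if life forms of Larger than Life (LtL) cellular automata converge as the range grows, and the limit is nondegenerate, then the limit is a life form of the Euclidean automaton RealLife. It does not produce any moving life form ("bug"). We prove an unconditional version for the standard square neighbourhood. For a two-parameter family of rules, RealLife has a bug, and this bug is the limit of LtL bugs that exist at every large range $n$. Thresholds, velocities and all phases converge at rate $1/n$. For general kernels, we also replace Pivato's nondegeneracy hypothesis by a necessary and sufficient condition, give an error bound, and remove the hypothesis for a dense class of kernels.

## 1. Introduction

### Setting

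We write $|\cdot|$ for the Lebesgue measure of a set and for the maximum norm of a vector. Sets are identified with their indicator functions, modulo null sets.

A *kernel* $\kappa$ is a bounded, compactly supported probability density on $\mathbb R^D$. *Thresholds* are tuples $\theta=(s_0,b_0,b_1,s_1)$ with $0<s_0\le b_0<b_1\le s_1\le1$. Put $S=[s_0,s_1]$ and $B=[b_0,b_1]$. The RealLife map on $L^1(\mathbb R^D)$ is
$$\Phi_\theta a=a\,1_S(\kappa*a)+(1-a)\,1_B(\kappa*a).$$

For $h>0$, a *pixel* is a cube $hj+[0,h)^D$ with $j\in\mathbb Z^D$. Let $[x]$ be the centre of the pixel containing $x$, and let $E_h$ denote averaging over pixels. With $\bar a=E_ha$ and $\bar u(x)=(\kappa*\bar a)([x])$, put
$$\Phi_{\theta,h}a=\bar a\,1_S(\bar u)+(1-\bar a)\,1_B(\bar u).$$
On unions of pixels this is the LtL automaton with weights $\int_{hj+[-h/2,h/2)^D}\kappa$. It is Pivato's discretization, up to an immaterial translation of the grid.

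The *standard case* is $D=2$, $\kappa=\frac14 1_{[-1,1]^2}$ and $h=h_n:=2/(2n+1)$. It gives exactly the usual range-$n$ rule, which counts live cells in a $(2n+1)\times(2n+1)$ square.

A *bug* of one of these maps $\Phi$ is a bounded set $X$ of positive measure such that $\Phi^TX=X+Tw$, for some period $T\ge1$ and velocity $w\ne0$. In the LtL case, $X$ must be a union of pixels.

### Previous results

Evans [1, 2] found many LtL bugs, observed that their shapes stabilize as the range grows, and conjectured that they converge to bugs of a Euclidean automaton. The best result I know of towards this conjecture is the following.

**Pivato's theorem** ([3, Theorem 2.1]; see also [4]). *Fix $\kappa$ and $\theta$. Call a set $a$ of finite measure nondegenerate if $\{\kappa*a\in\{s_0,b_0,b_1,s_1\}\}$ is null. For such $a$, we have $\Phi_{\theta,h}a\to\Phi_\theta a$ in $L^1$ as $h\to0$. If LtL life forms of a fixed period $T$ converge in $L^1$ to $a$, their velocities converge, and $a,\dots,\Phi_\theta^{T-1}a$ are nondegenerate, then $a$ is a RealLife life form.*

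This gives no rate, and it assumes both the existence and the convergence of the LtL life forms. Pivato notes that there are a few existence theorems for LtL oscillators and bugs, and "as yet none for RealLife". He also asks whether a RealLife life form implies the existence of LtL life forms at large range.

Gliders in related continuous automata have since been studied by simulation [5, 6], and some of them disappear when the discretization is refined [7]. I know of no earlier proof that standard RealLife has a bug.

### New results

In the standard case, for $b=(b_0,b_1)$, write $\Phi_b$ and $\Phi_{b,n}$ for the RealLife and range-$n$ maps with $S=B=[b_0,b_1]$. Let $A$ be a RealLife bug of period one and velocity $w$. A bug $X$ of $\Phi_{b',n}$ with velocity $w'$ is said to *$\delta$-approximate* $A$ if
$$|w'-w|\le\delta\qquad\text{and}\qquad |(\Phi_{b',n}^tX-tw')\,\triangle\, A|\le\delta\quad\text{for all }t\ge0 .$$

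**Theorem A (existence and convergence).** *In the standard case there is an open set $\Omega\subset\{0<b_0<b_1<1\}$ with the properties below. For each $\lambda>1$, it contains $(\beta,\beta+\lambda\beta^2)$ for all sufficiently small $\beta>0$.*

1. *For every $b\in\Omega$, the map $\Phi_b$ has a nondegenerate bug $A$ of period one.*
2. *There is a constant $K=K(b)$ such that, for every sufficiently large $n$, some rule $\Phi_{b^{(n)},n}$ with $|b^{(n)}-b|\le K/n$ has a bug that $(K/n)$-approximates $A$.*
3. *For almost every $b\in\Omega$, the choices can be made so that $b^{(n)}=b$ for infinitely many $n$.*

For $b=(\beta,\beta+\lambda\beta^2)$, the bug is a hollow square of side about $1$. Its two front walls have thickness about $2\beta$, its two rear walls have thickness about $4\lambda\beta^2$, and its velocity is about $(\beta,\beta)$. The rate $1/n$ for the shapes is optimal (see the end of §4).

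The thresholds in $\Omega$ are smaller than those typical of Evans's simulations. We do not bound the periods of the LtL bugs uniformly in $n$. Parts 2 and 3 address Pivato's converse question for these bugs, not for arbitrary life forms.

The second theorem holds for every kernel and dimension, and contains Pivato's theorem. For $a=1_A$ with $|A|<\infty$ and $u=\kappa*a$, put
$$m_a(\delta)=|\{x\in A:\operatorname{dist}(u(x),\{s_0,s_1\})\le\delta\}|+|\{x\notin A:\operatorname{dist}(u(x),\{b_0,b_1\})\le\delta\}|,$$
$$\sigma_a(h)=\sup_{|y|\le h}\|a(\cdot+y)-a\|_1 .$$
Call $a$ *regular* if $m_a(0)=0$. This is strictly weaker than nondegeneracy. For example, in the standard case with $s_0<b_0=1/4$, the unit square is regular but degenerate.

**Theorem B (sharp continuum limit).** *Let $a$ be a set of finite measure.*

1. *For any $a'\in L^1$, thresholds $\theta'$ and $h>0$, put $\eta=\|a'-a\|_1+2^D\sigma_a(h)$. Then*
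$$\|\Phi_{\theta',h}a'-\Phi_\theta a\|_1\le\eta+m_a\big(|\theta'-\theta|+2\|\kappa\|_\infty\eta\big).$$
*If $a$ has finite perimeter, then $\|\Phi_{\theta,h}a-\Phi_\theta a\|_1=O(h)$ whenever the four thresholds avoid a certain null subset of $(0,1]$, which depends on $a$ and $\kappa$.*
2. *We have $\Phi_{\theta_j,h_j}a_j\to\Phi_\theta a$ in $L^1$ for all sequences $(a_j,\theta_j,h_j)\to(a,\theta,0)$ if and only if $a$ is regular.*
3. *Suppose that $a,\dots,\Phi_\theta^{T-1}a$ are regular, that $(a_j,\theta_j,h_j,w_j)\to(a,\theta,0,w)$, and that $\|\Phi^T_{\theta_j,h_j}a_j-a_j(\cdot-w_j)\|_1\to0$. Then $\Phi_\theta^Ta=a(\cdot-w)$.*
4. *Suppose $\kappa(x)=e^{\tau(x_1+\dots+x_D)}f(x)$, where $\tau\neq0$ and $f$ is a finite linear combination of indicators of bounded axis-parallel boxes. If the four thresholds avoid a finite set depending only on $\kappa$, then every set of finite measure is regular.*

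In Theorem B, $(h_j)$ is any sequence of positive mesh sizes tending to $0$, and $a_j\to a$ is meant in $L^1$. The kernels in part 4 are $L^1$-dense among all kernels: approximate by a nonnegative step function, take $\tau$ small, and normalize.

**Plan of the proof of Theorem A.** We prescribe four straight walls and find the corners by a contraction argument. We then adjust four parameters so that the walls reproduce themselves. On the lattice, the wall edges are kept half a pixel away from the nearest pixel centres, so that fluctuations in the corners cannot move them. Such pinning is familiar in discrete threshold dynamics [8]. It traps an orbit in a finite set of shapes, and the pigeonhole principle then gives a bug, as observed in the conclusion of [3].

## 2. Hollow squares

In §§2–4 we fix $\lambda>1$ and take $\varepsilon>0$ sufficiently small in terms of $\lambda$. **Constants in $O(\cdot)$ depend only on $\lambda$.**

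The parameters are $\pi=(\omega,P,p,q)$ in
$$\Pi=\{\pi:|\pi-\pi_0|\le\varepsilon^{5/2}\},\qquad \pi_0=\varepsilon^2(1,\lambda+1,\lambda,1).$$
Put
$$Q=\sqrt\omega,\qquad v=\frac{Q-P}2,\qquad \ell=1-\frac{P+Q}2,\qquad \rho=p+Q-q,\qquad W=P+\ell+Q .$$
Then $0<q<p<P<Q$ and $W=1+v+P$. Both $Q$ and $\rho$ equal $\varepsilon(1+O(\sqrt\varepsilon))$. For two parameter values we have $|Q-Q'|\le|\pi-\pi'|/\varepsilon$.

Let $I=[P,1-v]$, an interval of length $\ell$. Collapse it to a point by the map
$$\xi(x)=\begin{cases}x-P,&x<P,\\0,&x\in I,\\x-(1-v),&x>1-v.\end{cases}$$
This sends $[0,W]$ onto $[-P,Q]$. We apply $\xi$ coordinatewise in the plane. Define
$$J=[-P,p-P]\cup[q,Q],\qquad R_\pi=([-P,Q]\setminus\{0\})^2,\qquad U_\pi=\{z\in R_\pi:\min(z_1,z_2)\le p\}.$$
We have $|J|=\rho$ and $|U_\pi|=O(\varepsilon^3)$. Horizontal and vertical sections of $U_\pi$ have length $O(\varepsilon)$. Those taken at a coordinate greater than $p$ have length $O(\varepsilon^2)$.

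A *corner set* is a measurable $C\subset U_\pi$ that is symmetric under exchange of the coordinates. It defines the configuration
$$A(\pi,C)=\xi^{-1}\big((J\times\{0\})\cup(\{0\}\times J)\cup C\big)\subset[0,W]^2 .$$
This consists of four rectangular walls, together with translates of the parts of $C$ in the four quadrants. Its area is $M=2\rho\ell+|C|$.

### The deficit

Consider the area of $A(\pi,C)$ lying *outside* the window $x+(v,v)+[-1,1]^2$. In one coordinate, with $t=\xi(x_i)$, the points of $[0,W]$ missed by the window are:

- those greater than $W+t$, if $t<0$;
- none, if $t=0$;
- those less than $t$, if $t>0$.

So the missed area is a function $e(z)$ of $z=\xi(x)\in\mathbb R^2$. Put $F(t)=e(t,0)$. By definition,
$$x+(v,v)\in\Phi_bA(\pi,C)\iff M-4b_1\le e(\xi(x))\le M-4b_0. \tag{1}$$

For $t\in[-2P,2Q]$, the window misses a length $g(t)$ of $\xi^{-1}(J)$ and a length $k(t)$ of $I$, where
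$$g(t)=\begin{cases}-t,&t\le0,\\ \min(t,p),&t\ge0,\end{cases}\qquad k(t)=\max(t-P,0).$$
Write $g_i=g(z_i)$ and $k_i=k(z_i)$. Inside the window, the vertical walls have area $(\rho-g_1)(\ell-k_2)$ and the horizontal walls have area $(\rho-g_2)(\ell-k_1)$. Hence, on $[-2P,2Q]^2$,
$$e(z)=(\ell-k_2)g_1+(\ell-k_1)g_2+\rho(k_1+k_2)+e_C(z). \tag{2}$$
Here
$$e_C(z)=|\{y\in C: y_1\in Z(z_1)\text{ or }y_2\in Z(z_2)\}|=O(\varepsilon^3),$$
with $Z(t)=(Q+t,\infty)$ for $t<0$, $Z(0)=\emptyset$, and $Z(t)=(-\infty,\min(t-P,0))$ for $t>0$.

**Lemma 1.**

(a) *The function $e$ is symmetric and $4$-Lipschitz, and it does not decrease when a coordinate moves away from $0$. In particular, $e(z)\ge\max(F(z_1),F(z_2))$. For fixed $\pi$, replacing $C$ by $C'$ changes $e$ and $M$ by at most $|C\triangle C'|$.*

(b) *For fixed $z_2\in[-2P,2Q]$, the function $e(\cdot,z_2)$ decreases at rate at least $9/10$ on $[-2P,0]$. It increases at rate at least $9/10$ on $[0,p]$, and at rate at least $\varepsilon/2$ on $[P,2Q]$.*

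*Proof.* Part (a) follows from the description of the missed points and from $W<2$. For (b), the term $e_C$ in (2) is monotone in the stated directions. On the three intervals, the remaining terms have total slope $-(\ell-k_2)$, $\ell-k_2$ and $\rho-g_2$, respectively. Finally, $\ell-k_2=1-O(\varepsilon)$ and $g_2=O(\varepsilon^2)$. ∎

Define two levels and two mismatches, all depending on $(\pi,C)$:
$$\gamma_0=F(Q),\qquad\gamma_1=\tfrac12\big(F(p-P)+F(q)\big),$$
$$G_0=F(Q)-F(-P),\qquad G_1=F(q)-F(p-P).$$
Define the remainder $r=r(\pi,C)\in\mathbb R^4$ by
$$\big(F(-P),F(p-P),F(q),F(Q)\big)=(P,\;P-p,\;q,\;p+\omega)+r. \tag{3}$$

**Lemma 2.** *We have $r=O(\varepsilon^3)$. Given two pairs $(\pi,C)$ and $(\pi',C')$, put $d=|\pi-\pi'|$ and $\Delta=|C\triangle C'|$. Then*
$$|r-r'|=O(\Delta+\varepsilon d),\qquad|\gamma_i-\gamma_i'|=O(\Delta+d),\qquad\sup_{R_\pi\cap R_{\pi'}}|e-e'|=O(\Delta+d).$$

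*Proof.* First consider $e_C$. Let $t$ be either a fixed coordinate or one of the four endpoints of $J$, varying with $\pi$.

If $t>0$, the endpoint of $Z(t)$ moves by $O(d)$; for $t=Q$ it is always $0$. If $t<0$, it moves by $O(d/\varepsilon)$ and stays above $\varepsilon/2>p$. By the bounds on sections of $U_\pi$, these motions change $e_C$ by $O(\varepsilon d)$. Replacing $C$ by $C'$ adds at most $\Delta$.

By (2), the wall contributions to the left side of (3) are
$$\ell P,\qquad\ell(P-p),\qquad\ell q,\qquad \ell p+\rho(Q-P),$$
and $\rho(Q-P)=\omega+Q(p-q-P)-P(p-q)$. They differ from the linear terms in (3) by fixed linear combinations of products $Qy$ and $y\tilde y$, where $y,\tilde y\in\{P,p,q\}$. Each such product is $O(\varepsilon^3)$ and changes by $O(\varepsilon d)$. This proves the claims about $r$, and the claim about $\gamma_i$ follows.

For fixed $z$, the quantities $g_i=O(\varepsilon^2)$ and $k_i=O(\varepsilon)$ change by at most $d$, while $\ell$ and $\rho$ change by $O(d/\varepsilon)$. So the wall terms in (2) change by $O(d)$. ∎

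We have $e(p,p)\ge2\ell p$ and $\gamma_0=p+\omega+O(\varepsilon^3)$. By monotonicity,
$$e(z)\ge\gamma_0+\tfrac12(\lambda-1)\varepsilon^2\qquad\text{whenever }z_1,z_2\ge p. \tag{4}$$

For $h>0$, call $\pi$ *$h$-adapted* if
$$p,v\in h\mathbb Z\qquad\text{and}\qquad P,q\in h(\mathbb Z+\tfrac12).$$
Since $Q=P+2v$, all four endpoints of $J$ then lie in $h(\mathbb Z+\frac12)$. Let $\langle\cdot\rangle$ round each coordinate to the nearest point of $h\mathbb Z$, with ties rounded up. For $h=0$, every $\pi$ counts as adapted and $\langle z\rangle=z$.

**Lemma 3.** *If $h\ge0$ and $\pi$ is $h$-adapted, then for every corner set, every $\gamma\in\mathbb R$ and every $\delta\ge0$,*
$$|\{z\in U_\pi:|e(\langle z\rangle)-\gamma|\le\delta\}|=O(\varepsilon\delta+\varepsilon^2h).$$

*Proof.* Rounding maps the interior of each of $[-P,0]$, $[0,p]$ and $[P,Q]$ into that interval. If a function $f$ is monotone at rate at least $c$ on one of these intervals, then the set of $t$ in it with $|f(\langle t\rangle)-\gamma|\le\delta$ has measure at most $2\delta/c+h$.

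By symmetry it suffices to consider $z_2\le p$. We use Lemma 1(b).

- Where $z_1\le P$, integrate first in $z_2$. The area is at most $2P\cdot O(\delta+h)$.
- Where $z_1>P$, integrate first in $z_1$. The area is at most $(P+p)\cdot O(\delta/\varepsilon+h)$.

Since $P,p=O(\varepsilon^2)$, the lemma follows. ∎

## 3. The RealLife bug

### The corners

Define
$$\Gamma_\pi C=\{z\in R_\pi:\gamma_1\le e(z)\le\gamma_0\},$$
where $e$ and $\gamma_i$ are computed from $(\pi,C)$. By (4), this is again a corner set.

Use the notation of Lemma 2. A point of $\Gamma_\pi C\setminus\Gamma_{\pi'}C'$ either lies in $U_\pi\setminus R_{\pi'}$, or is a point of $U_\pi$ at which $e$ is within $O(\Delta+d)$ of $\gamma_0$ or $\gamma_1$. The first set has area
$$O(\varepsilon|P-P'|+\varepsilon^2|Q-Q'|)=O(\varepsilon d).$$
Apply Lemma 3 with $h=0$ to the second set, and then exchange the roles of the two pairs. This gives
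$$|\Gamma_\pi C\,\triangle\,\Gamma_{\pi'}C'|=O(\varepsilon(\Delta+d)). \tag{5}$$

Corner sets modulo null sets form a complete metric space under $|C\triangle C'|$. By (5), $\Gamma_\pi$ is a contraction, so it has a unique fixed point $C_\pi$. We choose the representative for which $\Gamma_\pi C_\pi=C_\pi$ holds exactly. Applying (5) to two fixed points gives
$$|C_\pi\triangle C_{\pi'}|=O(\varepsilon|\pi-\pi'|). \tag{6}$$

We will also need that
$$\pi\mapsto A(\pi,C_\pi)\text{ is Lipschitz from $\Pi$ to }L^1, \tag{7}$$
with a constant that may depend on $\varepsilon$. To see this, suppose $z\in C_\pi$, and suppose $z+y$ lies outside $C_\pi$ or in another quadrant. Then either $z$ is within $|y|$ of $\partial R_\pi$, or $e(z)$ is within $4|y|$ of some $\gamma_i$. By Lemma 3, such $z$ form a set of area $O(|y|)$. So translating the part of $C_\pi$ in one quadrant by $y$ changes it by $O(|y|)$ in $L^1$. The four translation vectors and the vertices of the walls are Lipschitz in $\pi$. Together with (6), this proves (7).

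### The walls

Evaluate $M,\gamma_i,G_i$ at $(\pi,C_\pi)$, and put
$$H(\pi)=\big(\tfrac14(M-\gamma_0)^2,\;\gamma_0-\gamma_1,\;G_0,\;G_1\big),$$
$$L\pi=\big(\omega,\;\;p+\omega-\tfrac12(P-p+q),\;\;\omega-(P-p),\;\;q-(P-p)\big).$$
The linear map $L$ is invertible: $L\pi=0$ gives successively $\omega=0$, $P=p$, $q=0$ and $p=0$. Also, $L\pi_0=(\varepsilon^2,\lambda\varepsilon^2,0,0)$.

The remainder $N=H-L$ satisfies
$$N(\pi)=O(\varepsilon^3),\qquad|N(\pi)-N(\pi')|=O(\varepsilon|\pi-\pi'|). \tag{8}$$
For the last three components, this follows from Lemma 2 and (6). For the first, write $\frac12(M-\gamma_0)=Q+y$, where
$$y=p-q-\tfrac12\rho(P+Q)+\tfrac12(|C_\pi|-\gamma_0).$$
Then $y=O(\varepsilon^2)$, and $y$ is $O(1)$-Lipschitz in $\pi$. So the first component of $N$, which is $2Qy+y^2$, also satisfies (8).

Define the open set
$$\Omega_{\lambda,\varepsilon}=\{b:\ b_0>0,\ \ |4b_0^2-\varepsilon^2|<\varepsilon^3,\ \ |4(b_1-b_0)-\lambda\varepsilon^2|<\varepsilon^3\}.$$
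Let $\Omega$ be the union of these sets over all $\lambda>1$ and all $\varepsilon$ sufficiently small in terms of $\lambda$. Taking $\varepsilon=2\beta$ shows that $(\beta,\beta+\lambda\beta^2)\in\Omega$ for small $\beta$.

### Proof of Theorem A(1)

Let $b\in\Omega_{\lambda,\varepsilon}$. By (8), the map
$$\pi\mapsto L^{-1}\big((4b_0^2,\,4(b_1-b_0),\,0,\,0)-N(\pi)\big)$$
is a contraction of $\Pi$ into a ball of radius $O(\varepsilon^3)$ about $\pi_0$. Its fixed point $\pi(b)=\pi_0+O(\varepsilon^3)$ is Lipschitz in $b$. Since $M-\gamma_0>0$, at this fixed point we have
$$M-4b_i=\gamma_i,\qquad F(-P)=F(Q)=\gamma_0,\qquad F(p-P)=F(q)=\gamma_1 .$$

By Lemma 1, $F$ is monotone on each half-line, and strictly monotone near these four points. Therefore $\{\gamma_1\le F\le\gamma_0\}=J$, and $F>\gamma_0$ outside $[-P,Q]$.

It follows that the set $\{\gamma_1\le e\le\gamma_0\}$ is contained in $[-P,Q]^2$ and meets each axis in $J$. It meets $R_\pi$ in $\Gamma_\pi C_\pi=C_\pi$. By (1), the set $A_b=A(\pi(b),C_{\pi(b)})$ therefore satisfies
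$$\Phi_bA_b=A_b+(v,v),\qquad v=\varepsilon/2+O(\varepsilon^2)>0 .$$

Each set $\{e=\gamma_i\}$ meets the axes in finitely many points. It meets $R_\pi$ in a null set, by (4) and Lemma 3. Its preimage under $\xi$ is thus null, so $A_b$ is nondegenerate. ∎

By (7), both $A_b$ and its velocity are Lipschitz functions of $b\in\Omega_{\lambda,\varepsilon}$.

## 4. The lattice bugs

**Proposition 4.** *There is $K=K(\lambda,\varepsilon)$ with the following property. For every $b\in\Omega_{\lambda,\varepsilon}$ and every $n$ with $h=h_n\le\varepsilon^3$, there is $\hat b$ with $|\hat b-b|\le Kh$ such that, whenever $|b'-\hat b|\le\varepsilon^{3/2}h$, the rule $\Phi_{b',n}$ has a bug that $Kh$-approximates $A_b$.*

*Proof.*

**Step 1: adapted parameters.** Write $\pi(b)=(\omega^*,P^*,p^*,q^*)$. Choose $P\in h(\mathbb Z+\frac12)$ and $p\in h\mathbb Z$ within $h/2$ of $P^*$ and $p^*$, respectively. Put
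$$\zeta=(P-p)-(P^*-p^*),$$
so that $|\zeta|\le h$. Choose $q\in h(\mathbb Z+\frac12)$ within $h/2$ of $q^*+\zeta$. Choose $Q\in P+2h\mathbb Z$ within $h$ of $\sqrt{\omega^*+\zeta}$. Then $\omega=Q^2$ equals $\omega^*+\zeta+O(\varepsilon h)$.

The resulting $\pi$ is $h$-adapted. It satisfies $|\pi-\pi(b)|=O(h)$, so it lies in $\Pi$.

From now on $\pi$ is fixed, and $e,F,\gamma_i,G_i$ refer to $(\pi,C_\pi)$. Both mismatches vanish at $\pi(b)$, so (8) gives
$$|G_0|=O(\varepsilon h),\qquad|G_1|\le h/2+O(\varepsilon h). \tag{9}$$
Since $1=(n+\frac12)h$, both endpoints of $I$ are coordinates of pixel centres. Hence
$$\xi([x])=\langle\xi(x)\rangle\quad\text{for almost every }x. \tag{10}$$

**Step 2: thresholds.** Let
$$\hat C=\{z\in R_\pi:\gamma_1\le e(\langle z\rangle)\le\gamma_0\}.$$
This is a corner set, by (4) and because $p\in h\mathbb Z$. Since $|e(\langle z\rangle)-e(z)|\le2h$, the unrounded case of Lemma 3, with $\delta=2h$, gives
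$$|\hat C\triangle C_\pi|=O(\varepsilon h). \tag{11}$$
Let $\hat M,\hat F,\hat\gamma_i$ refer to $(\pi,\hat C)$, and define $\hat b_i=(\hat M-\hat\gamma_i)/4$. By Lemma 2, (6) and (11), we have $|\hat b-b|\le Kh$ for a suitable $K$.

Put $\eta=\varepsilon^{3/2}h$, and fix $b'$ with $|b'-\hat b|\le\eta$. Then $0<b_0'<b_1'<1$, because $4b_0'\sim2\varepsilon$ and $4(b_1'-b_0')\sim\lambda\varepsilon^2$. For a bounded measurable set $X$, define
$$\Psi X=\{x:4b_0'\le|X\cap([x]+(v,v)+[-1,1]^2)|\le4b_1'\}.$$
This is always a union of pixels. If $X$ is itself a union of pixels, then $\Psi X=\Phi_{b',n}X-(v,v)$, because $v\in h\mathbb Z$.

We claim that $\Psi$ maps the family
$$\mathcal F=\{A(\pi,C):\ C\text{ a corner set},\ |C\triangle\hat C|\le\eta\}$$
into itself.

Take such a $C$. Let $e',F',M'$ refer to $(\pi,C)$, and put $c_i=M'-4b_i'$. By (10), for almost every $x$,
$$x\in\Psi A(\pi,C)\iff c_1\le e'(\langle\xi(x)\rangle)\le c_0. \tag{12}$$
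Lemma 1(a) and (11) give
$$\|F'-\hat F\|_\infty\le\eta,\qquad|c_i-\hat\gamma_i|\le5\eta,\qquad\|e'-e\|_\infty+|c_i-\gamma_i|=O(\varepsilon h). \tag{13}$$

**Step 3: the walls are reproduced exactly.** From (9), (13) and $\hat\gamma_0=\hat F(Q)$, we obtain
$$|F'(Q)-c_0|\le6\varepsilon^{3/2}h,\qquad|F'(-P)-c_0|=O(\varepsilon h),$$
$$|F'(q)-c_1|,\ \ |F'(p-P)-c_1|\ \le\ h/4+O(\varepsilon h).$$
Each endpoint of $J$ lies midway between two points of $h\mathbb Z$. By Lemma 1(b), moving by $h/2$ in either direction changes $F'$ by at least $\varepsilon h/4$ at $Q$, and by at least $9h/20$ at the other three endpoints. These moves stay inside the intervals of that lemma because $h\le\varepsilon^3$.

For small $\varepsilon$, each of these changes strictly exceeds the corresponding error above. By monotonicity, for $t\in h\mathbb Z$,
$$c_1\le F'(t)\le c_0\iff t\in J,\qquad\text{and}\qquad F'(t)>c_0\ \text{ if }t\notin[-P,Q].$$
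Apart from endpoints, rounding does not affect whether a point belongs to $J$ or to $[-P,Q]$. So (12) and Lemma 1(a) give
$$\Psi A(\pi,C)=A(\pi,C^+),\qquad C^+=\{z\in R_\pi:c_1\le e'(\langle z\rangle)\le c_0\}.$$
Here $C^+$ is a corner set, by (4) and (13).

**Step 4: the corners stay close.** By (13), at every point $z$ of $C^+\triangle\hat C$, the value $e(\langle z\rangle)$ is within $O(\varepsilon h)$ of $\gamma_0$ or $\gamma_1$. Lemma 3 gives
$$|C^+\triangle\hat C|=O(\varepsilon\cdot\varepsilon h+\varepsilon^2h)=O(\varepsilon^2h).$$
This is at most $\eta$ for small $\varepsilon$, which proves the claim.

**Step 5: a periodic orbit.** The members of $\mathcal F$ that are unions of pixels form a finite $\Psi$-invariant family. This family is nonempty, because it contains $\Psi A(\pi,\hat C)$. It therefore contains some $X$ with $\Psi^TX=X$ and $T\ge1$. Equivalently,
$$\Phi_{b',n}^TX=X+T(v,v).$$
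The set $X$ contains the four walls, so it has positive area and is a bug.

Every phase $\Psi^tX$ lies in $\mathcal F$. By (11) and (7), it is within $Kh$ of $A_b$ in $L^1$, after increasing $K$ if necessary. The two velocities differ by $O(h/\varepsilon)$. ∎

Proposition 4 proves Theorem A(2).

### Proof of Theorem A(3)

Since $\Omega$ is a countable union of sets $\Omega_{\lambda,\varepsilon}$, it suffices to treat one of them. For large $n$, let $V_n$ be the union, over $b\in\Omega_{\lambda,\varepsilon}$, of the open balls of radius $\varepsilon^{3/2}h_n$ about the points $\hat b$ of Proposition 4.

Fix a large $n_0$, and consider the Borel set
$$Y=\Omega_{\lambda,\varepsilon}\setminus\bigcup_{n\ge n_0}V_n .$$
For every $b\in Y$ and $n\ge n_0$, the ball of radius $(K+1)h_n$ about $b$ contains a ball of radius $\varepsilon^{3/2}h_n$ disjoint from $Y$. So no point of $Y$ is a density point of $Y$. By Lebesgue's density theorem, $Y$ is null.

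Hence almost every $b'\in\Omega_{\lambda,\varepsilon}$ lies in infinitely many $V_n$. For each such $n$, the rule $\Phi_{b',n}$ has a bug that $Kh_n$-approximates some $A_b$ with $|b-b'|\le(K+1)h_n$. Since $A_b$ and its velocity are Lipschitz in $b$, this bug $K'h_n$-approximates $A_{b'}$, with $K'$ independent of $n$. For the remaining $n$, use part 2. ∎

**Optimality of the rate.** The bug $A_b$ has a straight edge on the line $x_1=W$. For large $n$, its $L^1$ distance from any union of pixels is therefore at least a constant times $\operatorname{dist}(W,h_n\mathbb Z)$. We have $W/h_n=W(n+\frac12)$ and $1<W<2$, so the distance from $W/h_n$ to $\mathbb Z$ does not tend to $0$. Thus the error in Theorem A(2) cannot be $o(1/n)$.

## 5. Proof of Theorem B

**Part 1.** The argument refines [3, Lemma 1.6]. Put $\bar a=E_ha'$ and $\bar u(x)=(\kappa*\bar a)([x])$. The operator $E_h$ has norm one on $L^1$, and
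$$\|E_ha-a\|_1\le h^{-D}\int_{|y|\le h}\|a(\cdot+y)-a\|_1\,dy\le2^D\sigma_a(h).$$
Hence
$$\|\bar a-a\|_1\le\eta,\qquad\|\bar u-u\|_\infty\le\|\kappa\|_\infty(\eta+\sigma_a(h))\le2\|\kappa\|_\infty\eta. \tag{14}$$
Let $S',B'$ be the intervals of $\theta'$. Then
$$\Phi_{\theta',h}a'-\Phi_\theta a=(\bar a-a)\big(1_{S'}(\bar u)-1_{B'}(\bar u)\big)+a\big(1_{S'}(\bar u)-1_S(u)\big)+(1-a)\big(1_{B'}(\bar u)-1_B(u)\big).$$
The first term has norm at most $\eta$. The second is nonzero only at points of $A$ where $u$ is within $|\theta'-\theta|+\|\bar u-u\|_\infty$ of an endpoint of $S$. The third is nonzero only at points outside $A$ where the same holds for $B$. This proves the inequality.

If $a$ has finite perimeter, then $\sigma_a(h)=O(h)$. The function $t\mapsto|\{u>t\}|$ is finite and monotone on $(0,\infty)$, so it is differentiable almost everywhere. If it is differentiable at the four thresholds, then $m_a(\delta)=O(\delta)$ as $\delta\to0$. The rate follows.

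**Part 2.** Since $u\in L^1$, the quantity $m_a(\delta)$ is finite for $\delta<s_0$. So $m_a(\delta)\to m_a(0)$ as $\delta\downarrow0$. Also $\sigma_a(h)\to0$ as $h\to0$. Part 1 therefore gives convergence when $a$ is regular.

Conversely, let $Y$ be the set measured by $m_a(0)$, and suppose $|Y|>0$. Take $a_j=a$ and any $h_j\to0$, and put $\eta_j=2^D\sigma_a(h_j)$. Obtain $\theta_j$ by moving the endpoints of $S$ and $B$ inwards by $2\|\kappa\|_\infty\eta_j+1/j$. These are valid thresholds for large $j$, and $\theta_j\to\theta$.

On $Y$ we have $\Phi_\theta a=1$. By (14), the discrete survival test fails on $Y\cap A$, and the discrete birth test fails on $Y\setminus A$. So $0\le\Phi_{\theta_j,h_j}a\le|E_{h_j}a-a|$ on $Y$. It follows that
$$\|\Phi_{\theta_j,h_j}a-\Phi_\theta a\|_1\ge|Y|-\eta_j,$$
and convergence fails.

**Part 3.** Applying part 2 successively $T$ times gives $\Phi^T_{\theta_j,h_j}a_j\to\Phi^T_\theta a$. By continuity of translation in $L^1$, we have $a_j(\cdot-w_j)\to a(\cdot-w)$. The hypothesis says that these two limits agree.

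**Part 4.** For the Gaussian kernel, which is not compactly supported, level sets are null by analyticity (see, for example, [9]). Here we use a differential identity instead. In one variable, in the sense of distributions,
$$(1-\tau^{-1}\partial)\big(e^{\tau t}1_{[\alpha,\beta]}(t)\big)=\tau^{-1}\big(e^{\tau\beta}\delta_\beta-e^{\tau\alpha}\delta_\alpha\big).$$
Consequently, each of
$$\mu_j=(1-\tau^{-1}\partial_1)\cdots(1-\tau^{-1}\partial_j)\kappa,\qquad0\le j\le D,$$
is a finite signed measure, and $\mu_D$ is a finite combination of point masses. Let $\Sigma$ be the finite set of all subset sums of the coefficients of $\mu_D$.

For a set $a$ of finite measure, put $u_j=\mu_j*a\in L^\infty$. Then $u_0=u$, and
$$\partial_{j+1}u_j=\tau(u_j-u_{j+1})\in L^\infty\qquad(0\le j<D).$$
So $u_j$ has a representative that is locally absolutely continuous on almost every line in direction $j+1$. On such a line, its derivative vanishes almost everywhere on any given level set. By Fubini's theorem, for each $c$ we have $u_{j+1}=c$ almost everywhere on $\{u_j=c\}$.

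By induction, $u_D=c$ almost everywhere on $\{u=c\}$. But $a$ takes only the values $0$ and $1$, so $u_D$ takes its values in $\Sigma$. Hence $\{u=c\}$ is null for every $c\notin\Sigma$. If the four thresholds avoid $\Sigma$, then every $a$ is regular. ∎
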